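\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmintro}{Theorem}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cH}{\mathcal H}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\SL}{SL}
\numberwithin{equation}{section}

\begin{document}

\title[Crepant Moduli of $G$-Constellations]{Crepant Moduli Spaces of
$G$-Constellations with Non-Invertible Fourier--Mukai Transform}
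\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E16 (Primary), 14F08, 14D20, 14M25 (Secondary)}

\begin{abstract}
Let $G\subset\SL(n,\C)$ be finite, let $M_\theta$ be a fine moduli
space of stable $G$-constellations, and let $Y_\theta$ be its
component containing the free orbits. Under a bound on the fibres of
$Y_\theta\to\C^n/G$, the theorem of Bridgeland, King and Reid says
that $Y_\theta$ is a crepant resolution and that its universal family
induces a derived equivalence.

It is shown that crepancy alone does not imply the second conclusion
in any dimension $n\geq4$. The counterexamples are cyclic groups with
explicit parameters $\theta$, and for $n\geq6$ the entire scheme
$M_\theta$ is a crepant resolution. The tautological bundles even fail
to generate $K_0$: they are linearly dependent for even $n$ and span a
subgroup of index two for odd $n$.

More precisely, orthogonality of the universal family in degrees at
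most $m$ forces an equivalence if and only if $n\leq2m+3$.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the McKay correspondence for a quotient
$X=\C^n/G$, where $G\subset\SL(n,\C)$ is finite and $n\geq4$.

When a crepant resolution of $X$ is a moduli space of equivariant
sheaves, its universal family gives a natural candidate for the
correspondence. The problem is to decide whether this candidate always
works.

\subsection{Background}

A \emph{$G$-constellation} is a $G$-equivariant coherent sheaf on
$\C^n$ whose sections form the regular representation. For a generic
parameter $\theta$, the stable constellations have a fine moduli
scheme $M_\theta$~\cite{King,SI,CI}; one choice of $\theta$ gives the
$G$-Hilbert scheme. The reduced closure $Y_\theta\subset M_\theta$ of
the set of free orbits is called the \emph{coherent
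component}~\cite{CMT}. The universal family defines a functor
$$\Phi_\theta\colon D^b(Y_\theta)\longrightarrow D^b_G(\C^n),$$
and its isotypic parts give the \emph{tautological bundles} on
$Y_\theta$.

Reid~\cite{Reid} conjectured that, whenever the $G$-Hilbert scheme is
a crepant resolution, these bundles form a basis of its Grothendieck
group, and proposed a derived equivalence as the explanation.
Bridgeland, King and Reid~\cite{BKR} proved that the inequality
\begin{equation}\label{eq:bkr}
\dim\,(Y_\theta\times_XY_\theta)\leq n+1
\end{equation}
implies both that $Y_\theta$ is a crepant resolution and that
$\Phi_\theta$ is an equivalence. They treated the $G$-Hilbert scheme;
the argument was extended to every generic $\theta$ by Craw and
Ishii~\cite{CI}, and to non-commutative crepant resolutions by Van den
Bergh~\cite{VdB}.

The inequality is automatic for $n\leq3$. For $n\geq4$ it fails as
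soon as a divisor is contracted to a point, and one is left with the
following question.

\begin{question}
Suppose that $Y_\theta$, or even the whole of $M_\theta$, is a crepant
resolution of $X$. Must $\Phi_\theta$ be an equivalence? Must the
tautological bundles at least be a basis of $K_0(Y_\theta)$?
\end{question}

The closest earlier work is that of Logvinenko~\cite{Log}, who gave
criteria for a family of constellations on a crepant resolution to
induce an equivalence. They involve the Ext groups between its members
in degrees up to about $n/2$; stability supplies the condition in
degree zero. Yamagishi~\cite{Yam} studied which crepant resolutions of
abelian quotients arise from moduli spaces. Equivalences constructed
by other methods are known for abelian groups~\cite{Kaw} and for
symplectic groups~\cite{BK}. To my knowledge the question itself has
remained open.

\subsection{Main Results}

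Both parts of the question have a negative answer.

\begin{thmintro}[cf.\ Prop.~\ref{prop:ext} and
Thms.~\ref{thm:moduli}, \ref{thm:failure}]
Let $2\leq k\leq l$, put $n=k+l$ and $r=kl+k+l$, and let
$$G=\tfrac1r(\underbrace{1,\dots,1}_{k},
\underbrace{k+1,\dots,k+1}_{l})\subset\SL(n,\C).$$
There is a generic $\theta$ with the following properties.
\begin{enumerate}
\item $Y_\theta$ is a projective crepant resolution of $X$. If
$k\geq3$, then $M_\theta=Y_\theta$ as schemes.
\item $\Phi_\theta$ is not fully faithful.
\item The quotient of $K_0(Y_\theta)$ by the span of the tautological
bundles is $\Z$ if $n$ is even and $\Z/2$ if $n$ is odd.
\item $\Ext^i_G(W,W')=0$ for distinct $W,W'\in Y_\theta$ and all
$i\leq k-2$.
\end{enumerate}
\end{thmintro}

The last property determines how much orthogonality a general
criterion must assume. Call $Y_\theta$ \emph{$m$-orthogonal} if
$\Ext^i_G(W,W')=0$ for distinct $W,W'\in Y_\theta$ and all $i\leq m$.
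For $m=0$ this is no condition.

\begin{corintro}[cf.\ Cor.~\ref{cor:sharp}]
Fix $m\geq0$ and $n\geq2$. The functor $\Phi_\theta$ is an equivalence
for every $m$-orthogonal crepant resolution $Y_\theta$ of dimension
$n$ if and only if $n\leq2m+3$.
\end{corintro}

The ``if'' half comes from~\cite{BKR,Log}; the converse is new.

\subsection{Related Questions}

Two cases are not decided here. The first is Reid's conjecture for the
$G$-Hilbert scheme itself: the parameter $\theta$ above lies in a
different chamber. The theorem does show that a proof of that
conjecture must use more than stability, smoothness and crepancy. The
second is the case $n=4,5$ under the stronger hypothesis that all of
$M_\theta$ is smooth. By the corollary, the issue there is whether
this hypothesis forces $1$-orthogonality.

\subsection{Methods}

The starting point is a family of $G$-clusters which does induce an
equivalence. Two simple sheaves $S_1,S_2$ occur in the socles of its
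members, one along each exceptional divisor. In dimension three, Craw
and Ishii~\cite{CI} cross a wall of this kind by a spherical
twist~\cite{ST}. Here both walls are crossed at once, by taking a
single cone over the two evaluation maps.

The only extensions between $S_1$ and $S_2$ lie in degrees $k$ and
$l$. For $k\geq3$ they are invisible to deformation theory, so the
moduli space does not change. They do, however, prevent the cone from
being an invertible functor.

\subsection{Outline}

Section~\ref{sec:review} collects known facts.
Section~\ref{sec:Y} describes a toric resolution $Y$ with a family of
clusters, and Section~\ref{sec:twist} modifies this family.
Section~\ref{sec:moduli} identifies $Y$ with the moduli space.
Section~\ref{sec:failure} proves that the correspondence fails and
works out the case $k=l=3$.

\section{Moduli of Constellations}\label{sec:review}

Nothing in this section is new. Equivariant sheaves on $\C^n$ are
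regarded as modules over $R=\C[\C^n]$, and all their Hom and Ext
groups are equivariant. For modules of finite length, Serre duality
reads $\Ext^i(M,N)\cong\Ext^{n-i}(N,M)^*$.

\subsection{Stability}

Let $\theta$ be a rational linear form on the representation ring
which vanishes on the regular representation. A constellation is
\emph{stable} if $\theta$ is positive on all its proper non-zero
submodules, and \emph{semistable} if it is non-negative on them. The
parameter is \emph{generic} if the two notions agree.

In that case the tangent space to $M_\theta$ at $W$ is $\Ext^1(W,W)$.
The action of $R^G$ on the line $W^G$ defines a projective morphism
$M_\theta\to X$. If $G$ acts freely on $\C^n\setminus0$, the points
over $X\setminus0$ are the free orbits~\cite{SI,CI}.

A family $\cW$ of constellations over a smooth variety $Y$, proper
over $X$, defines a functor $\Phi_\cW=\RG(Y,\cW\otimes-)$ which sends
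the skyscraper $\cO_q$ to the fibre $W_q$. The induced map
$$T_qY=\Ext^1(\cO_q,\cO_q)\longrightarrow\Ext^1(W_q,W_q)$$
is the Kodaira--Spencer map~\cite[Lemma~4.4]{Bri}.

\subsection{Two Criteria for Equivalence}

\begin{prop}[{\cite[Prop.~2.2]{BK}}]\label{prop:bk}
Let $Y$ be a smooth connected variety with trivial canonical bundle,
proper over an affine variety. Let $\cZ\neq0$ be a vector bundle such
that $\Ext^i(\cZ,\cZ)=0$ for $i>0$ and $A=\End\cZ$ has finite global
dimension. Then $\RG(Y,\cZ\otimes-)$ is an equivalence from $D^b(Y)$
to the bounded derived category of finitely generated $A$-modules.
\end{prop}

\begin{prop}[\cite{BKR,Log}]\label{prop:orth}
If $Y_\theta$ is an $m$-orthogonal crepant resolution and
$n\leq2m+3$, then $\Phi_\theta$ is an equivalence.
\end{prop}

\begin{proof}
There is a perfect complex $Q$ on $Y_\theta\times Y_\theta$ with
fibres $\RHom(W,W')$. Off the diagonal, Serre duality confines their
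cohomology to the degrees $m+1,\dots,n-m-1$, of which there are at
most two. So $Q$ is locally a two-term complex of bundles there. It is
generically exact, so its support off the diagonal is empty or a
divisor.

Two distinct points with non-zero Ext groups have the same image in
$X$, so both lie in the exceptional locus. Such pairs have codimension
at least two. Hence $Q$ is supported on the diagonal. This is the only
use of~\eqref{eq:bkr} in~\cite[\S\S6--7]{BKR}, and the rest of that
proof gives the equivalence; see also~\cite[\S2]{CI}.
\end{proof}

\section{The Resolution $Y$}\label{sec:Y}

From now on $2\leq k\leq l$, $n=k+l$ and $r=(k+1)(l+1)-1$.

\subsection{The Group}

Write $R=\C[x_1,\dots,x_k,y_1,\dots,y_l]$, and let $G=\mu_r$ act with
weight $1$ on the $x_i$ and weight $k+1$ on the $y_j$. The weights are
prime to $r$ and their sum is $r$. So $G$ lies in $\SL(n,\C)$ and acts
freely outside the origin. An equivariant module is a $\Z/r$-graded
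$R$-module.

Give $x_i$ the bidegree $(1,0)$ and $y_j$ the bidegree $(0,1)$, and
write $|\mu|$ for the bidegree of a Laurent monomial $\mu$. For
$d=(d_1,d_2)\in\Z^2$ put
\begin{align*}
e_1&=(1,-l-1),& v_1(d)&=d_1+(k+1)d_2,\\
e_2&=(-k-1,1),& v_2(d)&=(l+1)d_1+d_2.
\end{align*}
Then $v_a(e_b)=-r\delta_{ab}$ and $v_a(k,l)=r$. The form $v_1$
identifies $\Z^2/\langle e_1,e_2\rangle$ with the character group
$\Z/r$, taking bidegrees to weights. Let
$$P=\{d\in\Z^2: 0\leq d_1\leq k,\ 0\leq d_2\leq l\}\setminus\{(k,l)\}.$$
Each $v_a$ maps $P$ bijectively onto $\{0,\dots,r-1\}$. In particular,
characters can be labelled by the elements of $P$. The form $v_a$
takes its largest value $r-1$ at $\rho_a$, where
$$\rho_1=(k-1,l),\qquad\rho_2=(k,l-1).$$

\subsection{A Torus Quotient}

Adjoin variables $t_1,t_2$ of bidegrees $e_1,e_2$. This defines an
action of $(\C^*)^2$ on $\C^{n+2}$. A Laurent monomial
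$\mu t_1^{\gamma_1}t_2^{\gamma_2}$ has bidegree $d$ exactly when
\begin{equation}\label{eq:gamma}
r\gamma_a=v_a(|\mu|)-v_a(d),\qquad a=1,2,
\end{equation}
and integers $\gamma_a$ of this kind exist exactly when $|\mu|$ and
$d$ define the same character.

The semistable locus $U$ for the character $(1,1)$ is the union of the
open sets
$$\{x_iy_j\neq0\},\qquad\{x_it_2\neq0\},\qquad\{y_jt_1\neq0\}.$$
In each case the bidegrees of the two variables form a basis of
$\Z^2$. Hence $Y=U/(\C^*)^2$ is a smooth toric $n$-fold. The bidegrees
of the $n+2$ variables add up to zero, so its canonical bundle is
trivial. The complement of $U$ has the three components
\begin{equation}\label{eq:unstable}
\{x=y=0\},\qquad\{x=0,\ t_1=0\},\qquad\{y=0,\ t_2=0\}.
\end{equation}

Let $\cO(d)$ be the line bundle whose sections are the polynomials of
bidegree $d$. If $v_1(d),v_2(d)<r$ and $\mu\in R$,
then~\eqref{eq:gamma} forces $\gamma_a\geq0$. For such $d$, setting
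$t_1=t_2=1$ therefore gives an isomorphism
\begin{equation}\label{eq:sections}
H^0(Y,\cO(d))\cong R_d,
\end{equation}
where $R_d$ is the weight space of the character defined by $d$.
Taking $d=0$ shows that $Y$ is projective over $X$. The open set
$\{t_1t_2\neq0\}$ is $(\C^n\setminus0)/G$. Thus $Y$ is a crepant
resolution, with exceptional divisors $E_a=\{t_a=0\}$.

\begin{lemma}\label{lemma:vanishing}
If $d_1\geq-k$, $d_2\geq-l$ and $v_1(d),v_2(d)>-r$, then
$H^i(Y,\cO(d))=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the simplicial complex of the fan of $Y$. It
triangulates a simplex, and its vertices are the $n+2$ variables. Its
minimal non-faces are the three sets of variables appearing
in~\eqref{eq:unstable}.

By~\cite[Thm.~9.1.3]{CLS}, $H^i(Y,\cO(d))$ is a sum over the Laurent
monomials of bidegree $d$. The contribution of a monomial is
$\widetilde H^{i-1}(\Sigma_N)$, where $N$ is the set of variables with
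negative exponent and $\Sigma_N$ is the induced subcomplex. For $i>0$
this vanishes if $N$ is empty or consists of all the variables. It
also vanishes unless $N$ is a union of minimal non-faces, because
otherwise $\Sigma_N$ is a cone. Three cases remain.

If $N=\{x_1,\dots,x_k,t_1\}$, then
$d_1=|\mu|_1+\gamma_1-(k+1)\gamma_2\leq-k-1$. If
$N=\{y_1,\dots,y_l,t_2\}$, then likewise $d_2\leq-l-1$. Finally, if
$N$ contains all the $x_i$ and $y_j$ but not $t_a$, then
$$v_a(d)=v_a(|\mu|)-r\gamma_a\leq-v_a(k,l)=-r.$$
All three are excluded by the hypotheses.
\end{proof}

\subsection{A Family of Clusters}

Put $\cZ=\bigoplus_{p\in P}\cO(p)$. The
isomorphisms~\eqref{eq:sections} apply to all differences of elements
of $P$ and respect products. They make $\cZ$ a family of
constellations, whose piece of weight $p$ is $\cZ_p=\cO(p)$.

\begin{prop}\label{prop:Z}
The functor $\Phi_\cZ\colon D^b(Y)\to D^b_G(\C^n)$ is an equivalence,
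and the classes $[\cZ_p]$ form a basis of $K_0(Y)$. Each fibre $Z_q$
is generated by its piece of weight zero.
\end{prop}

\begin{proof}
Differences of elements of $P$ satisfy the hypotheses of
Lemma~\ref{lemma:vanishing}. Modules over
$\End\cZ=\bigoplus_{p,p'}R_{p'-p}$ are the same as $\Z/r$-graded
$R$-modules, so this algebra has global dimension $n$. Hence
Proposition~\ref{prop:bk} applies. The duals $\cZ_p^*$ go to the $r$
twists of $R$ by characters, which form a basis of $K_0^G(\C^n)$. So
the $[\cZ_p^*]$ are a basis, and hence so are the $[\cZ_p]$.

The bundle $\cO(1,0)$ is generated by its sections $x_i$ and
$y_j^{l+1}t_1$, and $\cO(0,1)$ by $y_j$ and $x_i^{k+1}t_2$. So every
$\cZ_p$ is globally generated. By~\eqref{eq:sections} this is the last
assertion.
\end{proof}

The fibres at the torus-fixed points can be read off
from~\eqref{eq:gamma}. At the origins of the three kinds of chart they
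are
\begin{equation}\label{eq:fixed}
\frac{\C[x_i,y_j]}{(x_i^{k+1},\,y_j^{l+1},\,x_i^ky_j^l)},\qquad
\frac{\C[x_i]}{(x_i^r)},\qquad\frac{\C[y_j]}{(y_j^r)},
\end{equation}
with the remaining variables acting by zero.

\subsection{Two Simple Modules}

Let $S_a$ be the one-dimensional module of weight $\rho_a$, supported
at the origin.

\begin{lemma}\label{lemma:simples}
One has $\RHom(S_a,S_a)=\C\oplus\C[-n]$, and
$$\RHom(S_1,S_2)=\C[-l],\qquad\RHom(S_2,S_1)=\C[-k].$$
\end{lemma}

\begin{proof}
The Koszul resolution of $S_a$ has a generator of weight $\rho_a+d$ in
homological degree $d_1+d_2$ for each choice of $d_1$ of the $x_i$ and
$d_2$ of the $y_j$. The differentials vanish after applying
$\Hom(-,S_b)$. Here $d$ ranges over $P\cup\{(k,l)\}$, and the only
coincidence of characters is between $(0,0)$ and $(k,l)$. It remains
to note that $\rho_2-\rho_1=(0,l)+e_1$ and $\rho_1-\rho_2=(k,0)+e_2$.
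\end{proof}

Since $k,l\geq2$, no variable has weight $0$ or $\pm(\rho_2-\rho_1)$.
So a module whose weights lie in $\{\rho_1,\rho_2\}$ is a sum of
copies of $S_1$ and $S_2$.

\begin{lemma}\label{lemma:divisor}
One has $\Phi_\cZ(\cO_{E_a}(-\rho_a))\cong S_a$. Consequently
$$\RHom(S_a,Z_q)=\begin{cases}\C\oplus\C[-1]&\text{if }q\in E_a,\\
0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Take $a=1$, the other case being symmetric. For $p\in P$ and
$d=p-\rho_1$, consider
$$0\longrightarrow\cO(d-e_1)\xrightarrow{\ t_1\ }\cO(d)
\longrightarrow\cO_{E_1}(d)\longrightarrow0.$$
Lemma~\ref{lemma:vanishing} applies to $d$. It also applies to
$d-e_1=(p_1-k,p_2+1)$, since $v_b(d-e_1)\geq v_b(d)$. So
$\RG(\cO_{E_1}(d))$ lies in degree zero, with a basis consisting of
the monomials of bidegree $d$ with $\gamma_1=0$.
By~\eqref{eq:gamma} these satisfy
$v_1(|\mu|)=v_1(p)-(r-1)\leq0$. The only solution is $p=\rho_1$,
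$\mu=1$, which proves the first statement.

By Proposition~\ref{prop:Z}, $\RHom(S_a,Z_q)$ is then
$\RHom(\cO_{E_a}(-\rho_a),\cO_q)$. The second statement follows, as
$E_a$ is a Cartier divisor.
\end{proof}

\section{The Modified Family}\label{sec:twist}

\subsection{A Simultaneous Twist}

Let $K_a$ be the Koszul resolution of $S_a$. For a complex $M$ of
equivariant modules, define
$$\mathsf T(M)=\Cone\Bigl(\,\bigoplus_{a=1}^2
\Hom^\bullet(K_a,M)\otimes_\C K_a\xrightarrow{\ \mathrm{ev}\ }M\Bigr).$$
This gives an exact endofunctor of $D^b_G(\C^n)$, with a natural
transformation $\eta\colon\mathrm{id}\to\mathsf T$.

For $q\in Y$ put $W_q=\mathsf T(Z_q)$ and $I(q)=\{a:q\in E_a\}$. By
Lemma~\ref{lemma:divisor} there is a triangle
\begin{equation}\label{eq:triangle}
C_q\longrightarrow Z_q\xrightarrow{\ \eta\ }W_q\longrightarrow C_q[1],
\qquad C_q=\bigoplus_{a\in I(q)}\bigl(S_a\oplus S_a[-1]\bigr).
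\end{equation}
The map $H^0(C_q)\to Z_q$ is injective, because it is non-zero on each
$S_a$ and these have different weights. So $W_q$ is a module, and
there is an exact sequence
\begin{equation}\label{eq:four}
0\to\bigoplus_{a\in I(q)}S_a\to Z_q\to W_q\to
\bigoplus_{a\in I(q)}S_a\to0.
\end{equation}
In particular $W_q$ is a constellation.

\begin{lemma}\label{lemma:family}
The $W_q$ are the fibres of a family $\cW$ on $Y$ with
$\Phi_\cW\cong\mathsf T\circ\Phi_\cZ$. One has $\cW_p\cong\cZ_p$ for
$p\neq\rho_1,\rho_2$, and in $K_0(Y)$
\begin{equation}\label{eq:class}
[\cW_{\rho_a}]=[\cZ_{\rho_a}]-\sum_{i=0}^k\sum_{j=0}^l(-1)^{i+j}
\binom ki\binom lj\,[\cZ_{\rho_a+(i,j)}],
\end{equation}
the subscripts being read as characters.
\end{lemma}

\begin{proof}
Apply the formula defining $\mathsf T$ to $\cZ$. Each
$\cH_a=\Hom^\bullet(K_a,\cZ)$ is a bounded complex of vector bundles,
whose class is the double sum in~\eqref{eq:class}. The piece of weight
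$p$ in $\mathsf T(\cZ)$ is quasi-isomorphic to a cone of
$\cH_a\to\cZ_p$ if $p=\rho_a$, and to $\cZ_p$ otherwise. It is
therefore a perfect complex. By~\eqref{eq:four} its derived fibres are
one-dimensional and lie in degree zero, so it is a line bundle.

Thus $\mathsf T(\cZ)$ is quasi-isomorphic to a family $\cW$ of
constellations. The construction commutes with tensoring by complexes
of bundles on $Y$ and with forming \v Cech complexes, which gives the
formula for $\Phi_\cW$.
\end{proof}

\subsection{Extensions in Low Degree}

\begin{prop}\label{prop:ext}
Let $q,q'\in Y$.
\begin{enumerate}
\item $\Ext^i(S_b,W_q)=0$ for $b=1,2$ and $i\leq k-2$.
\item For $i\leq k-2$, the space $\Ext^i(W_q,W_{q'})$ embeds in
$\Ext^i_Y(\cO_q,\cO_{q'})$. In particular it is zero if $q\neq q'$.
\item The Kodaira--Spencer map of $\cW$ at $q$ is injective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The complex $\RHom(S_b,W_q)$ is the cone of the composition map
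$$\bigoplus_a\RHom(S_a,Z_q)\otimes\RHom(S_b,S_a)
\longrightarrow\RHom(S_b,Z_q).$$
The summand given by the identity of $S_b$ maps isomorphically. By
Lemmas~\ref{lemma:simples} and~\ref{lemma:divisor}, the other summands
lie in degrees at least $k$. So the cohomology of the cone lies in
degrees at least $k-1$.

(2) Consider the maps
$$\Ext^i(W_q,W_{q'})\xrightarrow{\ \eta^*\ }\Ext^i(Z_q,W_{q'})
\xleftarrow{\ \eta_*\ }\Ext^i(Z_q,Z_{q'}).$$
By~\eqref{eq:triangle}, the kernel of $\eta^*$ is a quotient of
$$\bigoplus_{a\in I(q)}\Ext^{i-1}(S_a,W_{q'})\oplus\Ext^i(S_a,W_{q'}),$$
which vanishes for $i\leq k-2$ by (1). By Serre duality and
Lemma~\ref{lemma:divisor}, $\Ext^j(Z_q,S_a)=0$ for $j\leq n-2$. Hence
$\Ext^j(Z_q,C_{q'})=0$ in the same range, and $\eta_*$ is bijective
for $i\leq n-3$. Since $k-2\leq n-3$, the claim follows from
Proposition~\ref{prop:Z}.

(3) By Lemma~\ref{lemma:family} and Proposition~\ref{prop:Z}, it
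suffices to show that $\mathsf T$ is injective on $\Ext^1(Z_q,Z_q)$.
Naturality of $\eta$ gives $\eta^*(\mathsf T\xi)=\eta_*(\xi)$, and
$\eta_*$ is injective in degree one because $n\geq4$.
\end{proof}

\section{Identification of the Moduli Space}\label{sec:moduli}

\subsection{The Parameter}

Define $\theta$ on characters by
\begin{equation}\label{eq:theta}
\theta(0)=11-3r,\qquad\theta(\rho_1)=\theta(\rho_2)=-1,\qquad
\theta(p)=3\ \text{ otherwise}.
\end{equation}
These values add up to zero.

\begin{lemma}\label{lemma:stable}
The parameter $\theta$ is generic. A constellation $W$ is stable if
and only if
\begin{enumerate}
\item[(a)] $\Hom(S_1,W)=\Hom(S_2,W)=0$, and
\item[(b)] the submodule $R\cdot W^G$ contains every weight other than
possibly $\rho_1$ and $\rho_2$.
\end{enumerate}
In particular every $W_q$ is stable.
\end{lemma}

\begin{proof}
Let $J$ be a proper non-empty set of characters. If $0\notin J$, then
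$\theta(J)<0$ when $J\subseteq\{\rho_1,\rho_2\}$ and $\theta(J)>0$
otherwise. If $0\in J$, pass to the complement: $\theta(J)>0$ when the
complement lies in $\{\rho_1,\rho_2\}$, and $\theta(J)<0$ otherwise.
So $\theta(J)$ is never zero, and the two kinds of destabilising
submodule are exactly those excluded by (a) and (b).

For $W_q$, condition (a) is Proposition~\ref{prop:ext}(1). Condition
(b) follows from~\eqref{eq:four}, because $Z_q$ is generated in weight
zero.
\end{proof}

\subsection{The Classifying Map}

By Lemma~\ref{lemma:stable}, $\cW$ defines a morphism
$f\colon Y\to M_\theta$. It is a morphism over $X$, since $\eta$ is an
$R^G$-linear isomorphism in weight zero.

\begin{thm}\label{thm:moduli}
The morphism $f$ is an isomorphism onto $Y_\theta$. If $k\geq3$, it is
an isomorphism onto $M_\theta$.
\end{thm}

\begin{proof}
The morphism $f$ is proper because $Y$ is proper over $X$. By
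Proposition~\ref{prop:ext}(2) with $i=0$ it is injective on points,
and by~(3) it is injective on tangent vectors. So it is a closed
immersion. The free orbits are dense in its image, which is therefore
$Y_\theta$.

Now let $k\geq3$. Proposition~\ref{prop:ext}(2) with $i=1$ shows that
the local ring of $M_\theta$ at $f(q)$ has embedding dimension at most
$n$. It surjects onto the $n$-dimensional regular ring $\cO_{Y,q}$, so
the two are isomorphic. Hence $f$ identifies $Y$ with a connected
component of $M_\theta$.

Any other connected component lies over $0\in X$, so is projective. It
is preserved by the diagonal torus $(\C^*)^n$, and so contains a fixed
point by Borel's theorem. It therefore suffices to show that every
torus-fixed stable constellation $W$ is one of the $W_q$.

Write $W'=R\cdot W^G=R/\mathfrak a$. The ideal $\mathfrak a$ is
torus-invariant, hence monomial, and the monomials outside it have
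distinct weights. So $\mathfrak a$ contains all the variables except
at most one $x_i$ and one $y_j$. It also contains the invariants
$x_i^r$, $y_j^r$ and $x_i^ky_j^l$. If neither $x_i$ nor $y_j$ is in
$\mathfrak a$, then $x_i^{k+1}$ and $y_j^{l+1}$ are, since they have
the weights of $y_j$ and $x_i$. In every case $W'$ is a quotient of
one of the clusters $Z_q$ listed in~\eqref{eq:fixed}.

By Lemma~\ref{lemma:stable}(b), the weights missing from $W'$ are the
$\rho_a$ with $a$ in some subset $I\subseteq\{1,2\}$. So there are
exact sequences
\begin{gather*}
0\to\bigoplus_{a\in I}S_a\to Z_q\to W'\to0,\\
0\to W'\to W\to\bigoplus_{a\in I}S_a\to0.
\end{gather*}
The first gives $I\subseteq I(q)$. If $b\in I(q)\setminus I$, the
submodule $S_b\subset Z_q$ would inject into $W$, contrary to
Lemma~\ref{lemma:stable}(a). Hence $I=I(q)$. By~\eqref{eq:four}, $W_q$
is then also an extension of $\bigoplus_{a\in I}S_a$ by $W'$.

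Since $k\geq3$, Lemma~\ref{lemma:simples} gives $\Ext^2(S_a,S_b)=0$
for all $a,b$. The first sequence therefore shows that
$\Ext^1(S_a,W')$ is a quotient of the one-dimensional space
$\Ext^1(S_a,Z_q)$. For both $W$ and $W_q$, each component of the
extension class is non-zero, by Lemma~\ref{lemma:stable}(a). So the
two classes differ by an automorphism of $\bigoplus_{a\in I}S_a$, and
$W\cong W_q$.
\end{proof}

\section{Failure of the Correspondence}\label{sec:failure}

\subsection{The Derived Category and $K_0$}

By Theorem~\ref{thm:moduli}, $\cW$ is the universal family on
$Y_\theta$, normalised so that its invariant part is trivial. Any
other normalisation differs by a line bundle, which does not affect
the next result.

\begin{thm}\label{thm:failure}
For the parameter~\eqref{eq:theta}, the functor $\Phi_\theta$ is not
fully faithful. The quotient of $K_0(Y_\theta)$ by the span of the
tautological bundles is $\Z$ if $n$ is even and $\Z/2$ if $n$ is odd.
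\end{thm}

\begin{proof}
By Lemma~\ref{lemma:simples}, $\mathsf T(S_1)$ is the cone of a map
$$S_1\oplus S_1[-n]\oplus S_2[-k]\longrightarrow S_1$$
whose first component is the identity. Lemmas~\ref{lemma:divisor}
and~\ref{lemma:family} therefore give
$$\Phi_\theta\bigl(\cO_{E_1}(-\rho_1)\bigr)\cong
S_1[1-n]\oplus S_2[1-k].$$
This object is decomposable, whereas
$\End\cO_{E_1}(-\rho_1)\cong\End S_1=\C$. So $\Phi_\theta$ is not
full.

By Proposition~\ref{prop:Z} and Lemma~\ref{lemma:family}, the quotient
of $K_0(Y)$ by the $[\cW_p]$ with $p\neq\rho_1,\rho_2$ is free on the
classes $z_a=[\cZ_{\rho_a}]$. The terms of~\eqref{eq:class} which
survive in it were listed in the proof of Lemma~\ref{lemma:simples}.
They give
\begin{align*}
[\cW_{\rho_1}]&=-(-1)^nz_1-(-1)^lz_2,\\
[\cW_{\rho_2}]&=-(-1)^kz_1-(-1)^nz_2.
\end{align*}
This matrix has entries $\pm1$ and determinant $1-(-1)^n$, so its
cokernel is as stated.
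\end{proof}

\begin{cor}\label{cor:sharp}
Fix $m\geq0$ and $n\geq2$. The following statement holds if and only
if $n\leq2m+3$: for every finite $G\subset\SL(n,\C)$ and every generic
$\theta$ such that $Y_\theta$ is an $m$-orthogonal crepant resolution,
$\Phi_\theta$ is an equivalence.
\end{cor}

\begin{proof}
For $n\leq2m+3$ this is Proposition~\ref{prop:orth}. For $n\geq2m+4$,
take $k=m+2$ and $l=n-k$, and apply Proposition~\ref{prop:ext}(2) and
Theorems~\ref{thm:moduli} and~\ref{thm:failure}.
\end{proof}

\begin{rmk}
By Lemma~\ref{lemma:simples}, $S_1$ and $S_2$ are spherical objects
forming an $A_2$-configuration. Their twists therefore satisfy the
braid relation~\cite{ST}. Had the two objects been orthogonal in all
degrees, $\mathsf T$ would have been the product of two commuting
twists, and so an equivalence.
\end{rmk}

\subsection{Example}

The smallest case of the theorem is $G=\frac18(1,1,3,3)$. The smallest
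with $k\geq3$ is $G=\frac1{15}(1,1,1,4,4,4)$, where
$$\theta(0)=-34,\qquad\theta(11)=\theta(14)=-1,$$
and $\theta=3$ on the other twelve characters. Here $M_\theta$ is a
smooth crepant sixfold, and the failure can be seen on two of its
points:
$$W=x_1^{-1}\C[x_1]\big/x_1^{14}\C[x_1],\qquad
W'=y_1^{-1}\C[y_1]\big/y_1^{14}\C[y_1].$$
Both are stable by Lemma~\ref{lemma:stable}.

Resolve $W$, whose generator has weight $-1$, by the Koszul complex on
$x_1^{15},x_2,x_3,y_1,y_2,y_3$. Of these six elements only $y_1$ acts
non-trivially on $W'$. Its kernel has weight $7$ and its cokernel has
weight $7+4$. An invariant class involving $i$ of the variables
$x_2,x_3$ and $j$ of the variables $y_2,y_3$ must therefore satisfy
$$-1+i+4j\equiv7\pmod{15},\qquad0\leq i,j\leq2.$$
The only solution is $(i,j)=(0,2)$. Each of $x_1^{15}$ and $y_1$ may
be included or not, so
$$\RHom(W,W')=\C[-2]\oplus\C^2[-3]\oplus\C[-4].$$
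A fully faithful $\Phi_\theta$ would make this complex vanish.

\end{document}
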